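\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\mn{\mathcal N}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\eps{\epsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Talbot effect without bounded variation]{Talbot effect for the periodic cubic Schr\"odinger equation without bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fractal dimension of solutions of the cubic Schr\"odinger equation on the circle from the regularity of the data alone. If the data has Sobolev exponent $\alpha\in(\frac16,1]$, then at almost every time the solution is continuous, and the graphs of its real part, its imaginary part and its density have upper Minkowski and packing dimension $2-\alpha$ over every interval. We also characterize the data in this range for which the Minkowski dimension exists. The value $2-\alpha$ persists for all $L^2$ data after a correction on a set of arbitrarily small measure, and no correction can lower it. The theorem of Erdo\u gan and Tzirakis on dimension $\frac32$ is the case of bounded variation data with $\alpha=\frac12$.
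\end{abstract}

\maketitle

\section{Introduction}

The light behind a periodic grating reproduces the grating at regular distances, as Talbot \cite{talbot} discovered. Berry and Klein \cite{berklei} modeled this by the periodic linear Schr\"odinger equation and found revivals at rational times and fractal profiles at typical times. Berry \cite{mber} predicted that, for discontinuous data, the real part, the imaginary part and the density of the solution all have graphs of dimension $\frac32$.

The rigorous theory has been built around data $g$ of bounded variation. For the linear equation, Oskolkov \cite{osk} proved continuity at irrational times, and Rodnianski \cite{rod} obtained upper Minkowski dimension $\frac32$ at almost every time when $g\notin\bigcup_{\eps>0}H^{\frac12+\eps}$. Erdo\u gan and Tzirakis \cite{ET} carried both results over to the cubic equation
\begin{equation}\label{nls}
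iu_t+u_{xx}+\mu|u|^2u=0,\qquad u(x,0)=g(x),\qquad x\in\T=\R/2\pi\Z,
\end{equation}
with $\mu=1$. Their dimension statement concerns at least one of $\Re u$ and $\Im u$.

Chousionis, Erdo\u gan and Tzirakis \cite{cet} treated the two parts separately. For the linear flow and bounded variation data of Sobolev exponent $r_0\in[\frac12,\frac34)$, they placed both dimensions in $[\frac52-2r_0,\frac32]$. They also handled the density for step functions with rational jumps. Erdo\u gan and Shakan \cite{ES} brought Strichartz estimates to bear on the lower bounds. Recently Ataei \cite{ataei} showed that the linear density has upper Minkowski dimension $\frac32$ for real bounded variation data with a jump. Outside bounded variation, special linear solutions of Weierstrass type with other dimensions were constructed in \cite{wbz}.

In this paper we remove the bounded variation hypothesis and compute the dimension exactly. Throughout, $\mu\in\R$ is arbitrary, $g\in L^2(\T)$ is nonzero, and $u$ is Bourgain's global solution of \eqref{nls}. We measure the roughness of $g$ by a form of its $L^2$ modulus of continuity,
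$$
\omega(\delta)=\Big(\sum_{k\in\Z}\min(1,\delta\la k\ra)^2|\widehat g(k)|^2\Big)^{1/2},\qquad \la k\ra=(1+k^2)^{1/2},
$$
and by the indices
$$
\alpha=\liminf_{\delta\to0}\frac{\log\omega(\delta)}{\log\delta},\qquad
\beta=\limsup_{\delta\to0}\frac{\log\omega(\delta)}{\log\delta}.
$$
Thus $0\le\alpha\le\beta\le1$, and $\alpha=\min(1,\sup\{s:g\in H^s\})$.

Fix a $C^2$ function $\Psi:\C\simeq\R^2\to\R$ with at most countably many critical points, and put
$$
f_t(x)=\Psi(u(x,t)).
$$
The main examples are $\Re u$, $\Im u$ and $|u|^2$. Our first result describes the Minkowski dimensions\footnote{For a function $\phi$ on a compact interval, $\mn(\phi,\delta)$ denotes the least number of $\delta$-balls covering its graph. The upper and lower Minkowski dimensions are the upper and lower limits of $\log\mn(\phi,\delta)/\log(1/\delta)$ as $\delta\to0$. Intervals are always nondegenerate.} of the graph of $f_t$.

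\begin{theorem}\label{mainthm}
Let $g\in H^s(\T)$ for some $s>\frac16$. For almost every $t$, we have $u(\cdot,t)\in C^\gamma$ for all $0<\gamma<\alpha-\frac16$, and over every compact interval\\
i) the graph of $f_t$ has upper Minkowski dimension and packing dimension $2-\alpha$;\\
ii) its lower Minkowski dimension lies in $\big[2-\beta,\ 2-\beta+\frac{\beta-\alpha}{6\alpha}\big]$. In particular, its Minkowski dimension exists if and only if $\alpha=\beta$.
\end{theorem}

For general $L^2$ data the solution may be unbounded at every time, see Remark 1. The dimension formula survives if we pass, as in Lusin's theorem, to continuous functions that agree with $f_t$ on a large set. In this form it needs no hypothesis on the data, and for $\alpha>0$ it holds scale by scale.

\begin{theorem}\label{allthm}
Let $g\in L^2(\T)$. For almost every $t$ the following hold.\\
i) Let $\phi$ be any continuous function on a compact interval that agrees with $f_t$ on a set of positive measure. Then its graph has upper Minkowski dimension at least $2-\alpha$. If $\alpha>0$, then $\mn(\phi,\delta)\ge\delta^{-2+o(1)}\omega(\delta)$ as $\delta\to0$.\\
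ii) For each $\eta>0$ there is a $\phi\in C(\T)$, equal to $f_t$ outside a set of measure less than $\eta$, whose graph has upper Minkowski dimension $2-\alpha$. If $\alpha>0$, it can be chosen with
$$
\mn(\phi,\delta)=\delta^{-2+o(1)}\omega(\delta)\qquad\text{as }\delta\to0,
$$
and hence with lower Minkowski dimension $2-\beta$.\\
iii) If $g\notin H^1$, then $f_t$ agrees with no Lipschitz function on a set of positive measure. In particular it is almost nowhere differentiable.
\end{theorem}

Part iii) is sharp because the flow preserves $H^1$.

Under the hypotheses of \cite{ET} we have $\alpha=\frac12$. Theorem~\ref{mainthm} then gives the value $\frac32$ for each of $\Re u$, $\Im u$ and $|u|^2$, on every interval, whether or not $g$ has a jump. For other bounded variation data it replaces the range in \cite{cet} by one number. For instance, Cantor's staircase, made periodic by subtracting a linear function, produces Minkowski dimension $\frac32-\frac{\log2}{2\log3}$. Unbounded data are allowed too: a singularity $|x|^{-\gamma}$ with $0<\gamma<\frac13$ produces dimension $\frac32+\gamma$.

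We do not decide whether Theorem~\ref{mainthm} i) holds for all $s>0$. Nor do we determine the Hausdorff dimension, or the exact value in Theorem~\ref{mainthm} ii) when $\alpha<\beta$.

The upper bounds are short, and the main work is the lower bound. We show that an increment of $f_t$ at scale $\delta$ is rarely much smaller than $\omega(\delta)$. A smoothing estimate adapted to $\omega$ reduces this to a bound for the set where $\Re(\zeta F)$ is small. Here $F$ is a high frequency linear solution and $\zeta$ is a slowly varying direction determined by $u$. We obtain that bound by adapting Nazarov's quantitative form \cite{naz} of Zygmund's uniqueness theorem for lacunary series \cite{zyg}.

\section{Discussion of earlier results and the proofs of Theorems~\ref{mainthm} and \ref{allthm}}\label{sec:discuss}

Norms and Fourier coefficients on $\T$ and $\T^2$ refer to normalized measure. We write $\Delta_hw(x)=w(x+h)-w(x)$ and $m_\delta(k)=\min(1,\delta\la k\ra)$. For dyadic $N\ge1$, $P_N$ is the projection onto the frequencies $N\le\la k\ra<2N$. Outside Section~\ref{sec:small}, implicit constants may depend on $g$, $\mu$, $\Psi$ and the time interval.

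The function $\omega$ is nondecreasing, $\omega(0+)=0$, and $\omega(\delta)/\delta$ is nonincreasing. Also $\omega(\delta)\gtrsim\delta$ for $\delta\le1$. We will use the relations
\begin{equation}\label{mult}
|e^{ikh}-1|\le2m_\delta(k)\quad(|h|\le\delta),\qquad
m_\delta(k)^2\approx\delta^2+\frac1\delta\int_0^\delta|e^{ikh}-1|^2dh,
\end{equation}
valid for $0<\delta\le1$.

Let $\phi$ be continuous on a compact interval $I$, and cut $I$ into intervals $J$ of length $\delta$, the last one possibly shorter. Counting squares column by column \cite[Proposition 11.1]{fal} gives
\begin{equation}\label{count}
\delta^2\mn(\phi,\delta)\approx\delta+\delta\sum_J\osc_J\phi
\ \gtrsim\int_{I\cap(I-h)}|\Delta_h\phi|\,dx,\qquad 0<h\le\delta .
\end{equation}

Recall the norm
$$
\|w\|_{X^{0,b}}^2=\sum_k\big\|e^{ik^2t}\widehat w(k,t)\big\|_{H^b_t(\R)}^2 .
$$
We put $X=X^{0,9/16}$ and write $X_T$ for its restriction to $|t|\le T$. Then $X\subset C^0_tL^2_x$. The following facts are due to Bourgain; see also \cite{ETbook}. The contraction argument behind them works for every $\frac12<b<\frac58$.

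\begin{theorem}\cite{bourgain}\label{bou}
For $T,\eps>0$ we have
$$
\|w\|_{L^4(\T\times\R)}\les\|w\|_{X^{0,3/8}},\qquad
\|P_Nw\|_{L^6(\T\times[-T,T])}\les N^\eps\|P_Nw\|_X .
$$
Equation \eqref{nls} is globally wellposed in $L^2$ and conserves the $L^2$ norm. The map $g\mapsto u$ is Lipschitz from bounded subsets of $L^2$ to $X_T$.
\end{theorem}

Set $v=e^{-iPt}u$, where $P=2\mu\|g\|_2^2$. Translates of solutions are solutions, so $\|\Delta_hv\|_{X_T}\les\|\Delta_hg\|_2$. Extend $v$ from $[-T,T]$ to $\R$ by applying one fixed linear extension operator for $H^{9/16}$ to each function $e^{ik^2t}\widehat v(k,t)$. By \eqref{mult}, the extension satisfies
\begin{equation}\label{persist}
\|m_\delta(D)v\|_X\les\omega(\delta),\qquad 0<\delta\le1 .
\end{equation}

The lower bounds in \cite{ET,cet,ES} come from showing that a profile lies outside a Besov space and applying a theorem of Deliu and Jawerth \cite{DJ}. This detects roughness somewhere on the circle, along some sequence of scales. We use instead the following pointwise statement, proved in Section~\ref{sec:incr}.

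\begin{theorem}\label{incr}
Let $g\in L^2\setminus H^1$. For small $\delta$ there are numbers $h(\delta)\in(0,\delta]$ and $\rho(\delta)>0$ with the following properties. We have $\rho(\delta)\to0$ as $\delta\to0$, and if $\alpha>0$ then $\rho(\delta)\les(\delta/\omega(\delta))^c$ for some $c>0$. If $\Phi\in C^2(\R^2;\R)$ has bounded first and second derivatives, and $\rho(\delta)^{1/3}\le\eps\le\frac12$, then the set of $(x,t)\in\T\times[-T,T]$ where
$$
|\nabla\Phi(u)|\ge\eps\qquad\text{and}\qquad|\Delta_{h(\delta)}\Phi(u)|\le\eps^3\omega(\delta)
$$
has measure $\les(\log\frac1\eps)^{-1/10}$.
\end{theorem}

Put $\eps_j=\exp(-j^{20})$. We call a sequence $\delta_j\to0$, indexed by an infinite set of positive integers, \emph{admissible} if $\rho(\delta_j)\le\eps_j^3$ for large $j$.

\begin{lemma}\label{BC}
Let $g\notin H^1$, let $(\delta_j)$ be admissible, and put $h_j=h(\delta_j)$. For almost every $t$ and every bounded set $A\subset\R$ of positive measure,
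$$
\liminf_{j\to\infty}\frac1{\eps_j^3\,\omega(\delta_j)}\int_{A\cap(A-h_j)}|\Delta_{h_j}f_t|\,dx>0 .
$$
\end{lemma}

\begin{proof}
For each integer $l\ge1$ choose $\Phi_l\in C^2_c(\R^2)$ equal to $\Psi$ on $\{|z|<l\}$. With $\eps=\eps_j$, the bound in Theorem~\ref{incr} is $O(j^{-2})$. By the Borel--Cantelli lemma, at almost every point where $\nabla\Phi_l(u)\ne0$ we have
\begin{equation}\label{ptwise}
|\Delta_{h_j}\Phi_l(u)|>\eps_j^3\,\omega(\delta_j)
\end{equation}
for all large $j$. For almost every $t$, this holds for every $l$ and almost every such $x$.

Suppose first that $\nabla\Psi(u(\cdot,t))\ne0$ almost everywhere. After shrinking $A$, there are $l$ and $j_0$ such that $|u|<l$ on $A$ and \eqref{ptwise} holds on $A$ for all $j\ge j_0$. On $A\cap(A-h_j)$ we have $\Delta_{h_j}f_t=\Delta_{h_j}\Phi_l(u)$, and the measure of this set tends to that of $A$. The conclusion follows.

This proves the lemma for $\Psi(z)=\Re z$. Consequently, for almost every $t$, all level sets of $\Re u(\cdot,t)$ are null. Since a general $\Psi$ has only countably many critical points, the supposition above holds for almost every $t$.
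\end{proof}

\begin{proof}[Proof of Theorem~\ref{allthm}]
i) If $g\in H^1$, then $\omega(\delta)\approx\delta$ and the trivial bound $\mn(\phi,\delta)\gtrsim\delta^{-1}$ suffices. Let $g\notin H^1$. Given an admissible sequence, Lemma~\ref{BC} and \eqref{count} show that for almost every $t$, and every $\phi$ as in the statement,
\begin{equation}\label{lower}
\mn(\phi,\delta_j)\gtrsim\eps_j^3\,\delta_j^{-2}\omega(\delta_j)\qquad\text{for large }j .
\end{equation}
Choose $\delta_j$ with $\log\omega(\delta_j)/\log\delta_j\to\alpha$, decreasing so fast that the sequence is admissible and $\eps_j\ge\delta_j^{1/j}$. Then \eqref{lower} shows that the upper dimension is at least $2-\alpha$.

Now let $\alpha>0$. Fix a rational $\eta\in(0,1)$ and take $\delta_j=\exp(-(1+\eta)^j)$. For the indices with $\omega(\delta_j)\ge\delta_j^{1-\eta}$ we have $\rho(\delta_j)\les\delta_j^{c\eta}$. If there are infinitely many of them, they therefore give an admissible sequence. Since $\eps_j^3\ge\delta_j^\eta$ for large $j$, \eqref{lower} yields
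$$
\mn(\phi,\delta_j)\gtrsim\delta_j^{\eta-2}\omega(\delta_j)
$$
for these indices. For the remaining indices the same inequality follows from the trivial bound. If $\delta_{j+1}\le\delta\le\delta_j$, then $\delta_j\le\delta^{1/(1+\eta)}$, and so
$$
\mn(\phi,\delta)\ge\mn(\phi,\delta_j)\gtrsim\delta^{3\eta-2}\omega(\delta).
$$
Letting $\eta\to0$ proves i).

ii) If $\alpha=0$, use Lusin's theorem and part i). Let $\alpha>0$, fix $t$, and put
$$
U_j(x)=2^j\int_{|y|\le2^{1-j}}|\Delta_yu(x,t)|\,dy,\qquad U=\sup_{j\ge1}\frac{U_j}{j\,\omega(2^{-j})}.
$$
By \eqref{persist}, $\|U_j\|_2\les\omega(2^{-j})$, so $U\in L^2$. If $|x-x'|\le2^{-j}$, averaging the triangle inequality over the points within $2^{-j}$ of $x$ gives
$$
|u(x,t)-u(x',t)|\les U_j(x)+U_j(x').
$$
Choose a set $A$, whose complement has measure less than $\eta$, on which $U$ and $u(\cdot,t)$ are bounded. For $x,x'\in A$ we obtain
$$
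|f_t(x)-f_t(x')|\le C\,\Omega(|x-x'|),\qquad \Omega(\delta)=\sup_{0<y\le\delta}\omega(y)\log(2+1/y),
$$
where distances are taken on $\T$ and $\Omega(0)=0$. The function $\Omega$ is nondecreasing and $\Omega(\delta)/\delta$ is nonincreasing, so $\Omega$ is subadditive. For $\delta<1$, the values $y<\delta^{2/\alpha}$ contribute $O(\delta)$ to the supremum. Hence $\Omega(\delta)\les\omega(\delta)\log(2+1/\delta)$.

McShane's extension $\phi(x)=\inf_{x'\in A}\big(f_t(x')+C\Omega(|x-x'|)\big)$ equals $f_t$ on $A$ and has modulus of continuity $C\Omega$. By \eqref{count}, $\mn(\phi,\delta)\les\delta^{-2}\Omega(\delta)$. Part i) supplies the matching lower bound.

iii) Since $g\notin H^1$, we have $\omega(\delta)/\delta\to\infty$. Choose an admissible sequence with $\eps_j^3\omega(\delta_j)/\delta_j\to\infty$. If $f_t$ were Lipschitz on a set $A$ of positive measure, the integral in Lemma~\ref{BC} would be $O(\delta_j)$, a contradiction. Finally, a function that is differentiable on a set of positive measure is Lipschitz on a subset of positive measure.
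\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Theorem~\ref{bou} and \eqref{persist} give $\|P_Nu\|_{L^6(\T\times[-T,T])}\les N^{\eps/2}\omega(1/N)$. Hence $\sum_N\|P_Nu(t)\|_6/(N^\eps\omega(1/N))$ is locally integrable in $t$. So for almost every $t$ and every $\eps>0$,
$$
\|P_Nu(t)\|_6\le C_{t,\eps}N^\eps\omega(1/N).
$$
Fix such a $t$. Bernstein's inequality gives $\|P_Nu(t)\|_\infty\les N^{\frac16-\alpha+2\eps}$, which proves the H\"older continuity. We may therefore take $\phi=f_t$, on any interval, in Theorem~\ref{allthm} i). This gives the lower bounds $2-\alpha$ and $2-\beta$ for the two Minkowski dimensions.

For the upper bounds, cover the interval by consecutive intervals $J$ of length $\delta$, and write $w=P_Nu(t)$. If $N\le1/\delta$, then by \eqref{persist},
$$
\delta\sum_J\osc_Jw\les\delta\|w'\|_2\les\delta N\omega(1/N)\le\omega(\delta).
$$
If $N>1/\delta$, we sum the inequalities $\sup_J|w|^6\le\delta^{-1}\int_J|w|^6+6\int_J|w|^5|w'|$ to get $\sum_J\sup_J|w|^6\les N\|w\|_6^6$. By H\"older's inequality,
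$$
\delta\sum_J\osc_Jw\les(\delta N)^{1/6}N^\eps\omega(1/N).
$$
Fix $\theta\in(\frac1{6\alpha},1)$. For $N>1/\delta$ we have $\omega(1/N)\le\omega(\delta)^{1-\theta}\omega(1/N)^\theta$, and $\sum_NN^{\frac16+\eps}\omega(1/N)^\theta$ converges when $\eps$ is small. Since $\Psi$ is Lipschitz on the range of $u(\cdot,t)$, \eqref{count} now gives
$$
\delta^2\mn(f_t,\delta)\les\omega(\delta)\log(2/\delta)+\delta^{1/6}\omega(\delta)^{1-\theta}.
$$
Write $\omega(\delta)=\delta^\gamma$. As $\theta\downarrow\frac1{6\alpha}$, the exponent of the last term tends to $\gamma-\frac{\gamma-\alpha}{6\alpha}$, which increases with $\gamma$ and equals $\alpha$ at $\gamma=\alpha$. We have $\gamma\ge\alpha-o(1)$ as $\delta\to0$, and $\gamma\to\beta$ along a sequence. This proves both upper bounds. If $\beta>\alpha$, the upper bound in ii) is less than $2-\alpha$, because $6\alpha>1$.

Every nonempty relatively open part of the graph has upper Minkowski dimension $2-\alpha$. The graph is compact, so this is also its packing dimension \cite[Corollary 3.9]{fal}.
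\end{proof}

\noindent
{\bf Remark 1.} Take $\mu=0$. The solution with data $\sum_{j\ge1}j^{-1}e^{i2^jx}\in L^2$ is unbounded at every time, by Sidon's theorem on lacunary series \cite{zyg}. Thus a correction as in Theorem~\ref{allthm} cannot be avoided for general data.

Also, ``almost every'' cannot be replaced by ``irrational'' in Theorem~\ref{mainthm}. When $t/2\pi$ is rational, $g$ is a finite combination of translates of $u(\cdot,t)$. So if $g$ is unbounded, the lower semicontinuous function $t\mapsto\|u(t)\|_\infty$ is infinite on a dense set, and hence on a dense $G_\delta$ set.

\vskip 0.1in
\noindent
{\bf Remark 2.} The Minkowski dimension may fail to exist even under the hypotheses of \cite{ET}. Let $N_j=2^{(j!)^2}$, let $g_j$ be the Fej\'er mean of order $N_j$ of the sawtooth function, and put $g=\sum_jN_j^{-1/j}g_j$. Then $g$ has bounded variation and $\omega(1/N_j)\gtrsim N_j^{-1/2-1/j}$, so $\alpha=\frac12$. At $\delta=N_j^{-j-1}$ we have $\omega(\delta)\les\delta N_j^{1/2}$, so $\beta=1$. At almost every time the upper Minkowski dimension is therefore $\frac32$, while the lower Minkowski and Hausdorff dimensions are at most $\frac76$.

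\section{Proof of Theorem~\ref{incr}}\label{sec:incr}

We need two propositions, which are proved in the next two sections. The first is a variant of the smoothing theorem of \cite{ET}. It measures the gain against $\omega$, and in this form it holds for all $L^2$ data.

\begin{proposition}\label{smooth}
For $0<\delta\le1$, $K\ge1$ and $|t|\le T$,
$$
\big\|m_\delta(D)\big(v(t)-e^{it\partial_{xx}}g\big)\big\|_2\les\delta K+\omega(\delta)\big(K^{-1/16}+\omega(1/K)^2\big).
$$
\end{proposition}

For $a\in\ell^2(\Z)$ let
$$
F_a(x,t)=\sum_ka_ke^{i(kx-k^2t)}\in L^2(\T^2).
$$
For an integer $M\ge1$, an \emph{$M$-cell} is a segment $\{x\}\times[2\pi j/M,2\pi(j+1)/M)$ with $j\in\Z$.

\begin{proposition}\label{small}
Suppose that $\|a\|_2=1$ and $a_k=0$ for $|k|<M^2$. Let $\zeta:\T^2\to\C$ be measurable and constant on each $M$-cell, with $|\zeta|=1$. Then for $1/M\le\eps\le\frac12$,
$$
\big|\{|\Re(\zeta F_a)|\le\eps\}\big|\le C\big(\log\tfrac1\eps\big)^{-1/10},
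$$
where $C$ is an absolute constant.
\end{proposition}

Since $g\notin H^1$, we have $\omega(\delta)/\delta\to\infty$. By \eqref{mult}, for small $\delta$ there is an $h=h(\delta)\in(0,\delta]$ with $\|\Delta_hg\|_2\approx\omega(\delta)$. Put
$$
M=\big\lfloor(\omega(\delta)/\delta)^{1/4}\big\rfloor,\qquad K=M^2,\qquad\rho=\rho(\delta)=M^{-1/16}+\omega(M^{-1/16}).
$$
Then $\rho$ has the asserted decay. Moreover $\delta K\le\omega(\delta)/M^2$. Since $\delta\les M^{-4}$, we also have $\omega(\delta)\le\rho$ for small $\delta$.

The frequencies $|k|<K$ of $\Delta_hg$ have norm $O(\delta K)$. Write the remaining Fourier coefficients as $\nu a_k$, with $\nu>0$ and $\|a\|_2=1$. Then $\nu\approx\omega(\delta)$, and Proposition~\ref{smooth} gives
\begin{equation}\label{lin}
\sup_{|t|\le T}\|\Delta_hv(t)-\nu F_a(t)\|_2\les\rho\,\omega(\delta).
\end{equation}
By Taylor's formula,
\begin{equation}\label{taylor}
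\Delta_h\Phi(u)=\Re(B\,\Delta_hv)+O(|\Delta_hv|^2),\qquad B=e^{iPt}(\partial_1\Phi-i\partial_2\Phi)(u).
\end{equation}

We next freeze the direction of $B$ on each cell. We may assume $T\in2\pi\Z$. The embedding $H^{9/16}(\R;\ell^2)\subset C^{1/16}(\R;\ell^2)$, the bound $|e^{ik^2y}-1|\le2m_{\sqrt{|y|}}(k)$, and \eqref{persist} imply
$$
\|u(t)-u(t')\|_2\les|t-t'|^{1/16}+\omega(|t-t'|^{1/2})
$$
for $t,t'\in[-T,T]$ with $|t-t'|\le1$. On each $M$-cell let $B_0$ be the value of $B$ at its initial point. Then $\|B(t)-B_0(t)\|_2\les\rho$. Put $\zeta=B_0/|B_0|$, with $\zeta=1$ where $B_0=0$. Note that $|B|=|\nabla\Phi(u)|$ is bounded and that $\big|B-|B|\zeta\big|\le2|B-B_0|$. From \eqref{lin}, \eqref{taylor} and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{L1}
\big\|\Delta_h\Phi(u)-\nu|\nabla\Phi(u)|\,\Re(\zeta F_a)\big\|_{L^1(\T\times[-T,T])}\les\rho\,\omega(\delta)+\omega(\delta)^2\les\rho\,\omega(\delta).
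\end{equation}

We may assume that $\eps$ is small enough that $\eps\,\omega(\delta)\le\nu/2$, since otherwise the theorem is trivial. We have $\eps\ge\rho^{1/3}\ge1/M$. Applying Proposition~\ref{small} on each time period shows that $|\Re(\zeta F_a)|>\eps$ outside a set of measure $\les(\log\frac1\eps)^{-1/10}$. At any other point of the set described in the theorem, the function on the left of \eqref{L1} has modulus at least $\nu\eps^2/2$. These points have measure $\les\rho\eps^{-2}\le\eps$. Theorem~\ref{incr} follows.

\section{Proof of Proposition~\ref{smooth}}

On $[-T,T]$ the function $v$ solves $iv_t+v_{xx}+\mu R(v)=0$, where $R(v)=(|v|^2-2\|v\|_2^2)v$. As in \cite{ET}, the subtracted term removes most of the resonances:
$$
\widehat{R(v)}(k)=\sum_{k_1-k_2+k_3=k}\chi\,\widehat v(k_1)\overline{\widehat v(k_2)}\widehat v(k_3),\qquad\chi=1-\mathbf 1_{k_1=k}-\mathbf 1_{k_3=k}.
$$
By the standard Duhamel estimate \cite{ETbook},
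$$
\|m_\delta(D)(v-e^{it\partial_{xx}}g)\|_{X_T}\les\|m_\delta(D)R(v)\|_{X^{0,-7/16}},
$$
where on the right we use the extension satisfying \eqref{persist}. By duality it suffices to estimate
$$
\sum_{k_1-k_2+k_3=k}\int_{\tau_1-\tau_2+\tau_3=\tau}m_\delta(k)\,|\chi|\,|\widetilde w(k,\tau)|\prod_{j=1}^3|\widetilde v(k_j,\tau_j)|
$$
for $\|w\|_{X^{0,7/16}}=1$. The tilde denotes the space-time Fourier transform. Without the factor $m_\delta|\chi|$, such a form is bounded by the product of the four $X^{0,3/8}$ norms, by H\"older's inequality and Theorem~\ref{bou}.

In the region $|k|<K$ we have $m_\delta(k)\les\delta K$, which gives the first term. Elsewhere we use $m_\delta(k)\les\sum_jm_\delta(k_j)$ and \eqref{persist}, which produce one factor $\omega(\delta)$. There are two cases.

Suppose that $|k-k_1||k-k_3|\ge K/4$. Since
$$
(\tau+k^2)-(\tau_1+k_1^2)+(\tau_2+k_2^2)-(\tau_3+k_3^2)=2(k-k_1)(k-k_3),
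$$
one of the four modulations is $\gtrsim K$. Each function has at least $\frac7{16}-\frac38=\frac1{16}$ to spare in its exponent, so the contribution is $\les K^{-1/16}\omega(\delta)$.

Suppose finally that $|k|\ge K$, $|k-k_1||k-k_3|<K/4$ and $\chi\ne0$. The integers $k-k_1$ and $k-k_3$ are then both zero or both nonzero. In either case both have modulus less than $K/4$, so $|k_j|\ge K/2$ and $m_{1/K}(k_j)\ge\frac12$ for $j=1,2,3$. Applying \eqref{persist} at scale $1/K$ to the other two copies of $v$, we bound the contribution by $C\omega(\delta)\omega(1/K)^2$. This proves the proposition.

\section{Proof of Proposition~\ref{small}}\label{sec:small}

All constants in this section are absolute. The scheme is Nazarov's \cite{naz}; see also Nazarov, Nishry and Sodin \cite{nns}. Smallness on a set forces approximate linear relations between translates. These lead to local approximation by short exponential sums, and Tur\'an's lemma then spreads the smallness. The variable factor $\zeta$ destroys the spectral condition under which Nazarov's theorem applies, so we give a complete argument. We quote only the following inequality.

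\begin{theorem}\cite{naz}\label{turan}
Let $Q(t)=\sum_{j=1}^nc_je^{i\lambda_jt}$ with $c_j\in\C$ and $\lambda_j\in\R$. If $J$ is a bounded interval and $E\subset J$ has positive measure, then
$$
\sup_J|Q|\le\big(C|J|/|E|\big)^{n-1}\sup_E|Q| .
$$
\end{theorem}

Let $\zeta$ and $\xi$ be measurable functions on $\T^2$, constant on each $M$-cell, with $|\zeta|=1$ and $|\xi|\le1$. Consider the real-linear map
$$
a\mapsto G_a=\zeta F_a+\xi\overline{F_a}.
$$
In the next two lemmas there is no restriction on the support of $a$. The first lemma is a version of Zygmund's argument.

\begin{lemma}\label{zygmund}
Let $A\subset\T^2$ with $|A|\ge p/16>0$. There is a subspace $Y\subset\ell^2$, of real codimension at most $10^5p^{-2}$, such that $\int_A|G_a|^2\ge\frac p{32}\|a\|_2^2$ for all $a\in Y$.
\end{lemma}

\begin{proof}
We have $|G_a|^2\ge|F_a|^2+2\Re(\zeta\bar\xi F_a^2)$. With $e_k=e^{i(kx-k^2t)}$, this gives
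$$
\int_A|G_a|^2\ge|A|\|a\|_2^2+\sum_{k\ne l}a_k\bar a_l\int_Ae_k\bar e_l+2\Re\sum_{k,l}a_ka_l\int_A\zeta\bar\xi e_ke_l .
$$
The map $(k,l)\mapsto(k-l,k^2-l^2)$ is injective off the diagonal, and $(k,l)\mapsto(k+l,k^2+l^2)$ is at most two-to-one. By Bessel's inequality, the two matrices of integrals have squared Hilbert--Schmidt norms at most $1$ and $2$. Together they have at most $3\cdot10^4p^{-2}$ singular values above $p/100$. On a subspace of at most this complex codimension, both sums have modulus at most $\frac p{100}\|a\|_2^2$. Since $\frac1{16}-\frac3{100}>\frac1{32}$, the lemma follows.
\end{proof}

\begin{lemma}\label{spread}
There is a $p_0>0$ with the following property. Suppose that $0<p\le p_0$, $0<\eps\le\exp(-p^{-10})$, $\|a\|_2=1$, and $|\{|G_a|\le\eps\}|\ge p$. Then there is a measurable union $S$ of $M$-cells with $|S|\ge p/4$ and $\int_S|G_a|^2\le\eps$.
\end{lemma}

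\begin{proof}
Write $F=F_a$, $G=G_a$, and $n=\lceil10^5p^{-2}\rceil$.

\emph{Step 1: a threshold and a scale.} Let $d=\lceil p^{-4}\rceil$ and $\Lambda=\eps^{-1/(4d)}$, so that $\log\Lambda\ge p^{-6}/8$. By the pigeonhole principle, one of the numbers $r=\eps\Lambda^{2j}$, $0\le j<d$, satisfies
\begin{equation}\label{stable}
|\{r<|G|\le\Lambda^2r\}|\le p^4 .
\end{equation}
Fix this $r$ and put $E=\{|G|\le r\}$. Then $|E|\ge p$ and $\Lambda^2r\le\eps^{1/2}$.

Let $\sigma$ be the probability measure on $\R$ obtained by placing mass $|a_k|^2$ at $-k^2$ for each $k$. With $\vartheta(y)=|y|/\la y\ra$, define
$$
\kappa(\tau)^2=\inf_{\lambda_1,\dots,\lambda_n\in\R}\int\prod_{j=1}^n\vartheta\big(\tau(\lambda-\lambda_j)\big)^2d\sigma(\lambda).
$$
Then $\kappa(2\tau)\le2^n\kappa(\tau)$, and $\kappa(\tau)\to0$ as $\tau\to0$ by dominated convergence. Put $L=2\pi/M$, and let $\tau$ be the largest of $L,L/2,L/4,\dots$ for which $\kappa(\tau)\le\Lambda r$. Cut each cell into \emph{segments} of length $\tau$.

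\emph{Step 2: $G$ is small on many whole segments.} Choose distinct $\lambda_1,\dots,\lambda_n$ for which the integral defining $\kappa(\tau)^2$ is at most $(2\Lambda r)^2$. Set $F^{(0)}=F$. Obtain $F^{(j)}$ from $F^{(j-1)}$ by applying the multiplier
$$
\frac{i\tau(\lambda-\lambda_j)}{1+i\tau(\lambda-\lambda_j)}
$$
in the time frequency $\lambda$. Then $\|F^{(n)}\|_2\le2\Lambda r$, and
$$
\tau(\partial_t-i\lambda_j)\big(F^{(j-1)}-F^{(j)}\big)=F^{(j)}.
$$
For almost every $x$, we solve this equation on each segment $\{x\}\times[t_0,t_0+\tau)$ and find
$$
F^{(j-1)}=(1+V_j)F^{(j)}+c_je^{i\lambda_jt},\qquad V_jw(t)=\frac1\tau\int_{t_0}^te^{i\lambda_j(t-t')}w(t')\,dt'.
$$
The operator $V_j$ has norm at most $1$ on $L^2$ of the segment. For $l>j$, it maps $e^{i\lambda_lt}$ to a combination of $e^{i\lambda_lt}$ and $e^{i\lambda_jt}$. Therefore $F-(1+V_1)\cdots(1+V_n)F^{(n)}$ is a combination of $e^{i\lambda_1t},\dots,e^{i\lambda_nt}$ on the segment.

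Since $\zeta$ and $\xi$ are constant on segments, we obtain a measurable function $Q$ with
$$
\|G-Q\|_{L^2(\T^2)}\le2^{n+2}\Lambda r,
$$
which on each segment is an exponential sum with at most $2n$ real frequencies. By Chebyshev's inequality, $|Q|\le r+2^{n+3}p^{-1/2}\Lambda r$ on a set $E_1\subset E$ with $|E_1|\ge p/2$. Let $S$ be the union of the segments in which $E_1$ has density at least $p/4$. Then $|S|\ge p/4$. Applying Theorem~\ref{turan} on each of these segments, we get
\begin{equation}\label{onS}
\|G\|_{L^2(S)}\le(C/p)^{2n+1}\Lambda r\le\Lambda^{3/2}r\le\eps^{1/2},
\end{equation}
provided that $p_0$ is small.

If $\tau=L$, the lemma is proved. Otherwise the maximality of $\tau$ gives
\begin{equation}\label{big}
\kappa(\tau)\ge2^{-n}\Lambda r .
\end{equation}
The remaining steps show that this is impossible.

\emph{Step 3: linear relations between translates.} By \eqref{onS}, the part of $S$ where $|G|>\Lambda^2r$ has measure at most $\Lambda^{-1}\le p^4$. Together with \eqref{stable}, this gives $|S\setminus E|\le2p^4$.

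Fix $0<y\le\tau/(2n)$. Let $A$ be the set of points $(x,t)$ in the first half of a segment of $S$ such that $(x,t+ly)\in E$ for $l=0,\dots,n$. These $n+1$ points lie in the same segment, so
$$
|A|\ge p/8-2(n+1)p^4\ge p/16 .
$$
The subspace $Y$ of Lemma~\ref{zygmund} has real codimension at most $n$. Hence there is a real polynomial $q(z)=\sum_{l=0}^nq_lz^l$, with $\sum q_l^2=1$, such that $a'=(q(e^{-ik^2y})a_k)_k$ belongs to $Y$. Almost everywhere on $A$,
$$
|G_{a'}(x,t)|=\Big|\sum_lq_lG(x,t+ly)\Big|\le(n+1)^{1/2}r .
$$
Lemma~\ref{zygmund} now gives
\begin{equation}\label{rel}
\int|q(e^{i\lambda y})|^2d\sigma(\lambda)=\|a'\|_2^2\le\frac{32(n+1)}p\,r^2\le n^2r^2 .
\end{equation}

\emph{Step 4: the relations make $\kappa(\tau)$ small.} Now let $\lambda_0,\dots,\lambda_n$ be real variables, and put
$$
D_y=\prod_{j<l}|e^{i\lambda_jy}-e^{i\lambda_ly}|,\qquad W=\prod_{j<l}\vartheta\big(\tau(\lambda_j-\lambda_l)\big).
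$$
Let $W_j$ be the product $W$ with all factors involving $\lambda_j$ omitted. If the points $z_j=e^{i\lambda_jy}$ are distinct, Lagrange interpolation gives
$$
1\le\sup_{|z|=1}|q(z)|\le2^n\sum_j\frac{|q(z_j)|}{\prod_{l\ne j}|z_j-z_l|}.
$$
Since $|z_j-z_l|\le3\vartheta(\tau(\lambda_j-\lambda_l))$, it follows that $D_y\le e^{Cn^2}\sum_j|q(z_j)|W_j$. This is also true, trivially, when two of the points coincide. By \eqref{rel},
\begin{equation}\label{vand}
\int D_y^2\,d\sigma^{n+1}\le e^{Cn^2}r^2\int W_0^2\,d\sigma^n,\qquad0<y\le\frac\tau{2n}.
\end{equation}

For real $s\ne0$, the mean of $\log|e^{isy}-1|$ over $0<y<y_0$ is at least $\log\min(1,|s|y_0)-C$. This is a direct computation when $|s|y_0\le1$. Otherwise it follows from the boundedness of the primitive of $\log|e^{iy}-1|$. By Jensen's inequality, the mean of $D_y^2$ over $0<y<\tau/(2n)$ is therefore at least $(Cn)^{-n(n+1)}W^2$. Averaging \eqref{vand} in $y$, and using the definition of $\kappa$ in the $\lambda_0$ integral, we obtain
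$$
\kappa(\tau)^2\int W_0^2\,d\sigma^n\le\int W^2\,d\sigma^{n+1}\le e^{Cn^2\log n}r^2\int W_0^2\,d\sigma^n .
$$
By \eqref{big}, $\kappa(\tau)>0$. So $\sigma$ has more than $n$ atoms, and $\int W_0^2\,d\sigma^n>0$. Cancelling this factor and using \eqref{big} again, we find
$$
p^{-6}/8\le\log\Lambda\le Cn^2\log n\le C'p^{-4}\log(1/p).
$$
This is false for small $p$.
\end{proof}

We now prove Proposition~\ref{small} by applying Lemma~\ref{spread} twice. Take $\xi=\bar\zeta$, so that $G=2\Re(\zeta F)$ with $F=F_a$. After replacing $\eps$ by $2\eps$, it suffices to show that $|\{|G|\le\eps\}|<p$ whenever $\eps\ge1/M$ is sufficiently small, where $p=10(\log\frac1\eps)^{-1/10}$. Suppose not. Then Lemma~\ref{spread} gives a union $S$ of $M$-cells with $|S|\ge p/4$ and
$$
2\int_S|F|^2+2\Re\int_S\zeta^2F^2=\int_S|G|^2\le\eps .
$$

The two-to-one property in the proof of Lemma~\ref{zygmund} gives $\|F^2\|_{L^2(\T^2)}\le\sqrt2$. All time frequencies of $F^2$ have modulus at least $M^4$. Integrating its Fourier series term by term, we see that the mean of $F^2$ over a cell above $x$ has modulus
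$$
\les M\Big(\sum_{|\lambda|\ge M^4}\lambda^{-2}\Big)^{1/2}\|F^2(x,\cdot)\|_2\les M^{-1}\|F^2(x,\cdot)\|_2 .
$$
Since $\zeta$ is constant on cells, $|\int_S\zeta^2F^2|\les1/M\le\eps$. Hence $\int_S|F|^2\les\eps$, and $|F|\le\eps^{1/3}$ on a set of measure at least $p/4-C\eps^{1/3}\ge p/8$.

We have $\eps^{1/3}\le\exp(-(p/8)^{-10})$. So Lemma~\ref{spread} applies again, this time with $1$-cells, $\zeta=1$ and $\xi=0$. It gives a set $A\subset\T$ with $|A|\ge p/32$ and
$$
\sum_{k\ge1}\int_A|a_ke^{ikx}+a_{-k}e^{-ikx}|^2dx=\int_{A\times\T}|F|^2\le\eps^{1/3}.
$$
The $k$th integrand is at least $(|a_k|^2+|a_{-k}|^2)\cos^2(kx+\theta_k)$ for some real $\theta_k$. Moreover $\int_A\cos^2(kx+\theta_k)\,dx\gtrsim|A|^3$, uniformly in $k\ge1$. Thus $p^3\les\eps^{1/3}$, which is impossible for small $\eps$. This proves Proposition~\ref{small}.

\end{document}
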